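\documentclass[12pt,a4paper]{report}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conventions}[theorem]{Conventions}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}

\title{Chern number bounds for circle actions\\ without a moment map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
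\maketitle

\chapter*{Abstract}

In 1988, McDuff showed that a symplectic circle action can have fixed points without being Hamiltonian, and it has since been a problem to find topological conditions which prevent this. We determine exactly how large the minimal Chern number must be for this purpose. On a closed symplectic $2n$-manifold with minimal Chern number at least $n$, a nontrivial symplectic circle action is Hamiltonian if and only if the weights at some fixed point have nonzero sum. Nothing is assumed about the dimension of the fixed set. For every $n\geq 3$ the statement is false with $n-1$ in place of $n$.

The proof produces an equivariant sphere with small nonzero Chern number, and it applies also to almost complex circle actions with isolated fixed points. If some weight sum of such an action is nonzero, then the index of the manifold is at most $n+1$, and at most $n-1$ when the Todd genus vanishes. Earlier bounds of this kind required a quasi-ample line bundle or a nonzero Todd genus.

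\chapter{Introduction}

A Hamiltonian circle action on a closed symplectic manifold has fixed points, and Frankel proved the converse for K\"ahler manifolds \cite{Frankel}. McDuff proved the converse in dimension four and disproved it in dimension six \cite{McDuff}. Tolman later found a counterexample whose fixed points are isolated \cite{Tolman}. This leaves the problem of finding conditions under which a symplectic action with fixed points must be Hamiltonian. Known conditions include monotonicity (\cite{Ono}, \cite{LO}), semifreeness with isolated fixed points \cite{TW}, and nonvanishing of the Todd genus \cite{Feldman}.

A second line of work begins with the theorem of Kobayashi and Ochiai that a Fano manifold of complex dimension $n$ has index at most $n+1$ \cite{KO}. Hattori obtained the same bound for almost complex circle actions with isolated fixed points, when $c_1$ is a multiple of the class of a quasi-ample line bundle \cite{Hattori}. Hirzebruch's elliptic genera of level $N$ give further restrictions \cite{Hirzebruch}. The two lines meet in the work of Sabatini \cite{Sabatini}, again for isolated fixed points. She bounded the index by $n+1$ when the Todd genus is nonzero, and for large index she decided whether a symplectic action is Hamiltonian in terms of Chern numbers such as $c_1^n$. See \cite{HuiLi} for recent work on the Hamiltonian case.

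The bounds of Hattori and Sabatini come from counting the zeros of a Hilbert polynomial. When the Todd genus is zero and the index is large, this polynomial vanishes identically. So these results leave open whether a non-Hamiltonian action can live on a manifold of index $n$ or more, and whether the index is bounded at all when the Todd genus is zero.

One class of actions has to be set aside. We call an action \textit{special} if the weights sum to zero at every fixed point. A nontrivial special action is never Hamiltonian, and McDuff's example is a special action for which $c_1$ vanishes on every sphere. We answer the two questions for all other actions, and we prove no bound for special ones. The results are the following; the notation is explained below them.

\begin{theorem}[Corollary \ref{criterion} and Example \ref{sharp}]
Let $M$ be a closed symplectic $2n$-manifold with minimal Chern number $N\geq n$. A nontrivial symplectic circle action on $M$ is Hamiltonian if and only if it is not special. For every $n\geq 3$ there is a closed symplectic $2n$-manifold with $N=n-1$ and a symplectic circle action which is neither Hamiltonian nor special.
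\end{theorem}

\begin{theorem}[Corollary \ref{index}]
Suppose that a closed almost complex $2n$-manifold has a circle action with isolated fixed points which is not special. Then its index and its minimal Chern number are at most $n+1$. If its Todd genus is zero, they are at most $n-1$.
\end{theorem}

\begin{theorem}[Theorems \ref{sympsphere} and \ref{acsphere}]\label{mori}
Consider a circle action on a closed $2n$-manifold which is either symplectic, or almost complex with isolated fixed points. If it is not special, then there is an orbit sphere $\Sigma$ with
\[
0<|\langle c_1,[\Sigma]\rangle|\leq n+1-2\mu .
\]
\end{theorem}

\begin{theorem}[Corollary \ref{betti}]
If a symplectic circle action on a closed manifold is not special, then the sum of the Betti numbers of its fixed set is at least $N$. If the fixed points are isolated, then their numbers of negative weights meet every residue class modulo $N$.
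\end{theorem}

The \textit{minimal Chern number} $N$ is the positive generator of $c_1(\pi_2(M))\subset\Z$, and $N=\infty$ if this group is zero. The \textit{index} is the largest integer dividing $c_1$ modulo torsion; it divides $N$ when $N$ is finite. An \textit{orbit sphere} is swept out by the action from a path between two fixed points (Definition \ref{orbit}). The integer $\mu$ is the least number of negative weights at a fixed point. Theorem \ref{mori} is a topological counterpart of Mori's bound $n+1$ on the degree of a minimal rational curve \cite{Mori}. The point of all four statements is that neither a moment map nor a nonzero genus is assumed.

Our method is to follow the age of a group element at each fixed component as the element travels around the circle. The age is the degree shifting number of Chen and Ruan \cite{CR}. A similar deformation underlies Taubes' proof of the rigidity of the elliptic genus \cite{Taubes}, and indices of iterates are used to bound minimal Chern numbers in Hamiltonian dynamics \cite{GG}. Here we stop at the first element whose fixed set connects two different weight sums. The new step is to show that, on this fixed set, the different weight sums cannot occupy separated ranges of degrees.

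\begin{conventions}
We write $\T=\R/\Z$, and $C_m\subset\T$ for the subgroup of order $m$. Throughout, $M$ is a closed connected almost complex manifold of real dimension $2n>0$, with a smooth $\T$-action preserving the almost complex structure. If the action is symplectic, the almost complex structure is an invariant one compatible with the symplectic form. Actions need not be effective.

A component always means a connected component. Cohomology has rational coefficients, and $H^*_\T(\mathrm{pt})=\Q[u]$, where $u$ has degree two. We write $b_i(F)$ for the Betti numbers of $F$ and $P_F(t)=\sum_i b_i(F)t^i$. The fractional part of $x\in\R$ is $\{x\}=x-\lfloor x\rfloor$.
\end{conventions}

\chapter{Background}

This chapter collects the standard material that we need. The first section fixes notation for weights and computes the Chern number of an orbit sphere. The second recalls equivariant Morse theory, in a relative form which is used for symplectic actions. The third recalls the rigidity of the $\chi_y$-genus, which takes its place for almost complex actions.

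\section{Weights and orbit spheres}

\begin{notation}
Let $F$ be a component of the fixed set $M^\T$, and let $n_F$ be half its real dimension. The tangent representation of $M$ at a point of $F$ has integer weights $w_{F,1},\dots,w_{F,n}$, of which $n_F$ are zero. Set
\[
c(F):=w_{F,1}+\dots+w_{F,n}.
\]
Thus the action is special if and only if $c(F)=0$ for all $F$.
\end{notation}

\begin{definition}
An \textit{isotropy component of order $m\geq1$} is a component $Y$ of $M^{C_m}$ which contains a fixed point. For a fixed component $F\subset Y$, let $d^+_Y(F)$ and $d^-_Y(F)$ be the numbers of positive and negative weights at $F$ which are divisible by $m$. Set
\[
P_Y^\pm(t):=\sum_{F\subset Y}t^{2d^\pm_Y(F)}P_F(t).
\]
We say that \textit{$c$ is constant on $Y$} if $c(F)$ is the same for all $F\subset Y$.
\end{definition}

\begin{remark}
An isotropy component $Y$ is a closed, invariant, almost complex submanifold, and it is symplectic if $M$ is. Its weights at $F$ are the weights of $M$ which are divisible by $m$, so that
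\begin{equation}\label{dim}
d_Y^+(F)+d_Y^-(F)+n_F=\tfrac12\dim Y .
\end{equation}
If there is a fixed point, then $M$ is the isotropy component of order one. In that case we write $d^\pm=d^\pm_M$ and $\mu=\min_F d^-(F)$.
\end{remark}

\begin{definition}\label{orbit}
Let $Y$ be an isotropy component of order $m$, and let $\gamma$ be a path in $Y$ from a fixed component $F$ to a fixed component $F'$. The map $(\theta,x)\mapsto\theta\cdot\gamma(x)$ descends to an equivariant map from the suspension of $\T/C_m$ to $M$. We call this map an \textit{orbit sphere}.
\end{definition}

\begin{lemma}\label{chern}
The Chern number of this orbit sphere is $\pm(c(F)-c(F'))/m$. In particular, this number lies in $c_1(\pi_2(M))$.
\end{lemma}

\begin{proof}
The pullback of $\det TM$ is an equivariant line bundle on a two-sphere which $\T$ rotates with speed $m$. Its weights at the poles are $c(F)$ and $c(F')$. For any such line bundle, the difference of the two weights is $\pm m$ times the degree.
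\end{proof}

\section{Equivariant Morse theory}

The following is the usual argument of Atiyah and Bott \cite{AB} and Kirwan \cite{Kirwan}. We include it because we need the version with boundary.

\begin{proposition}\label{morse}
Let $S$ be a compact $\T$-manifold and $H:S\to[a,b]$ an invariant Morse--Bott function. Suppose that $a$ and $b$ are regular values, that $\partial S=H^{-1}\{a,b\}$, which may be empty, and that the critical set of $H$ is $S^\T$. Let $\lambda(F)$ be the index of a critical component $F$, and set $\A=H^*_\T(S,H^{-1}(a))$.
\begin{enumerate}
\item The restriction map $\A\to H^*_\T(S^\T)$ is injective.
\item The $\Q[u]$-module $\A$ has a basis consisting of $b_i(F)$ elements of degree $\lambda(F)+i$, for each $F$ and $i$.
\item Let $\alpha\in H^2_\T(S)$ restrict to $\alpha_Fu$ at the points of $F$, where $\alpha_F\in\Q$. In a suitable ordering of this basis, multiplication by $\alpha$ is triangular, with diagonal entry $\alpha_Fu$ on the elements belonging to $F$.
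\end{enumerate}
\end{proposition}

\begin{proof}
Write $S_x=H^{-1}[a,x]$, and let $x<y$ be regular values with one critical value between them. The negative normal bundle of a critical component has no nonzero fixed vectors. It is therefore orientable, and its equivariant Euler class is not a zero divisor in $H^*(F)[u]$. The Thom isomorphism gives
\[
H^*_\T(S_y,S_x)\cong\bigoplus_{x<H(F)<y}H^{*-\lambda(F)}(F)[u],
\]
and restriction to these components is multiplication by their Euler classes, which is injective. So the long exact sequence of the triple breaks into short exact sequences
\[
0\to H^*_\T(S_y,S_x)\to H^*_\T(S_y,S_a)\to H^*_\T(S_x,S_a)\to0 .
\]
The first statement follows by induction over the critical values. The sequences also give a filtration of $\A$ by $H^*_\T(S)$-submodules, whose quotients are the direct sums above. Lifting homogeneous bases of the spaces $H^*(F)$ gives the second statement. For the third, order the lifts first by critical value and then by degree, and note that $\alpha|_F-\alpha_Fu$ lies in $H^2(F)$.
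\end{proof}

\section{Rigidity of the $\chi_y$-genus}

\begin{theorem}[\cite{Kosniowski}, \cite{HT}; see also \cite{PingLi}]\label{rigid}
Let $\T$ act on a closed almost complex manifold $Y$ with isolated fixed points. Then the rational function
\[
\sum_{p\in Y^\T}\ \prod_{w}\frac{1+yz^{w}}{1-z^{w}},
\]
in which $w$ runs over the weights of $Y$ at $p$, does not depend on $z$.
\end{theorem}

The next corollary is well known; for its second part compare \cite{Hattori} and \cite{JT}.

\begin{corollary}\label{matching}
Suppose that $M^\T$ is finite, and let $Y$ be an isotropy component of order $m$.
\begin{enumerate}
\item We have $P^+_Y=P^-_Y$.
\item There is a bijection from the occurrences of the weight $m$ at the points of $Y^\T$ to the occurrences of the weight $-m$, such that if an occurrence at $p$ is sent to one at $q$, then $d^+_Y(p)=d_Y^+(q)+1$.
\end{enumerate}
\end{corollary}

\begin{proof}
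The limits of the function in Theorem \ref{rigid} at $z=0$ and $z=\infty$ are $\sum_p(-y)^{d_Y^-(p)}$ and $\sum_p(-y)^{d_Y^+(p)}$. This gives the first part. For $w>0$ we have
\[
\frac{1+yz^w}{1-z^w}=1+(1+y)z^w+\cdots,\qquad
\frac{1+yz^{-w}}{1-z^{-w}}=-y-(1+y)z^w-\cdots .
\]
Let $\nu_p(w)$ be the multiplicity of the weight $w$ at $p$. All weights of $Y$ are nonzero multiples of $m$, so the vanishing of the coefficient of $z^m$ says that
\[
\sum_p\nu_p(m)(-y)^{d_Y^-(p)}=\sum_q\nu_q(-m)(-y)^{d_Y^-(q)-1}.
\]
Comparing powers of $y$ and using \eqref{dim} gives the second part.
\end{proof}

\chapter{Chern numbers and ages}\label{ages}

In this chapter we isolate the part of the argument which is common to symplectic and almost complex actions. We attach a Laurent polynomial $Q_s$ to each irrational number $s$, and describe how it changes when $s$ crosses a rational number. We then deduce the bound of Theorem \ref{mori} from two properties of the isotropy components. These properties are verified in the two remaining chapters.

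\section{The polynomial $Q_s$}

\begin{definition}
For a fixed component $F$ and $s\in\R$, define the \textit{age} and the \textit{shift}
\[
A_F(s):=\sum_{j=1}^n\{s\,w_{F,j}\},\qquad
D_F(s):=-\sum_{j=1}^n\lfloor s\,w_{F,j}\rfloor=A_F(s)-s\,c(F).
\]
For irrational $s$, set
\[
Q_s(t):=\sum_F t^{2D_F(s)}P_F(t).
\]
\end{definition}

\begin{remark}
Each $D_F$ is an integer-valued step function, whose jumps lie in a discrete set of rational numbers. We denote its limits from the left and right by $D_F(s^-)$ and $D_F(s^+)$, and similarly for $Q_s$. We have $D_F(0^+)=d^-(F)$, so that $Q_{0^+}=P^-_M$. Since $0\leq A_F\leq n$, we also have
\begin{equation}\label{drift}
D_F(s)=-s\,c(F)+O(1)\qquad\text{as }s\to\infty .
\end{equation}
\end{remark}

\begin{lemma}\label{jump}
Let $s=r/m$ in lowest terms, and let $Y$ be an isotropy component of order $m$. Then $A_F(s)$ takes the same value $A_Y(s)$ for all $F\subset Y$, and
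\[
D_F(s^\mp)=A_Y(s)-s\,c(F)+d^\pm_Y(F).
\]
\end{lemma}

\begin{proof}
The element $s\in\T$ generates $C_m$, and its eigenvalues on $TM$ are constant along the connected manifold $Y$. These eigenvalues determine $A_F(s)$. The function $x\mapsto\{xw\}$ is continuous at $s$ unless $w$ is a nonzero multiple of $m$, in which case its value at $s$ is $0$. Its limits from the left and right are then $1$ and $0$ if $w>0$, and $0$ and $1$ if $w<0$.
\end{proof}

\begin{example}\label{line}
Let $M=\CP^1$, with weight $1$ at $p$ and weight $-1$ at $q$. For irrational $s$ we have $D_p(s)=-\lfloor s\rfloor$ and $D_q(s)=\lfloor s\rfloor+1$. So $Q_s=1+t^2$ for $0<s<1$, and $Q_s=t^{-2}+t^4$ for $1<s<2$. The change occurs at the first value of $s$ whose fixed set connects two different weight sums.
\end{example}

\section{A bound on the Chern number of an orbit sphere}

\begin{definition}
An isotropy component $Y$ is \textit{symmetric} if $P^+_Y=P^-_Y$. It is \textit{separated} if $c$ is not constant on $Y$ and, for all fixed components $F,F'\subset Y$,
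\[
c(F)>c(F')\quad\Longrightarrow\quad d^+_Y(F)\geq d^+_Y(F')+n_{F'}+2 .
\]
It is \textit{critical} if $c$ is not constant on $Y$, but is constant on every isotropy component of larger order.
\end{definition}

\begin{proposition}\label{main}
Suppose that every isotropy component is symmetric, and that no critical one is separated. If the action is not special, then there is an orbit sphere $\Sigma$ with $0<|\langle c_1,[\Sigma]\rangle|\leq n+1-2\mu$.
\end{proposition}

\begin{proof}
Let $\mathcal M$ be the set of orders of the isotropy components on which $c$ is not constant. This set is finite, since an isotropy component whose order exceeds all $|w_{F,j}|$ is a single fixed component.

Let $s$ be a rational number whose denominator is not in $\mathcal M$, and let $Y$ be an isotropy component of that order. By Lemma \ref{jump}, the contributions of $Y$ to $Q_{s^-}$ and $Q_{s^+}$ are $P_Y^+$ and $P_Y^-$, multiplied by the same power of $t$. Since $Y$ is symmetric, summing over $Y$ gives
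\begin{equation}\label{still}
Q_{s^-}=Q_{s^+}.
\end{equation}
If $\mathcal M$ were empty, then $Q_s$ would not depend on $s$. As the coefficients of each $P_F$ are nonnegative, each $D_F$ would be bounded, and the action would be special by \eqref{drift}. So $\mathcal M$ has a largest element $m$.

Set $s=1/m$. Every rational number strictly between $0$ and $s$ has denominator greater than $m$, so \eqref{still} gives $Q_{s^-}=Q_{0^+}=P^-_M$. The lowest degree in $P_M^-$ is $2\mu$. Since $M$ is symmetric, the minimum of $d^+$ is also $\mu$, and so the highest degree in $P_M^-$ is $2n-2\mu$ by \eqref{dim}. Each fixed component $F$ is closed and oriented, so $P_F$ has terms of degrees $0$ and $2n_F$. Therefore
\begin{equation}\label{window}
\mu\leq D_F(s^-)\qquad\text{and}\qquad D_F(s^-)+n_F\leq n-\mu
\end{equation}
for all $F$.

Now choose an isotropy component $Y$ of order $m$ on which $c$ is not constant. It is critical, and hence not separated. So it contains fixed components $F$ and $F'$ with $c(F)>c(F')$ and $d_Y^+(F)\leq d_Y^+(F')+n_{F'}+1$. By Lemma \ref{jump} and \eqref{window},
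\begin{align*}
0<\frac{c(F)-c(F')}{m}&=d^+_Y(F)-d^+_Y(F')+D_{F'}(s^-)-D_F(s^-)\\
&\leq 1+\bigl(D_{F'}(s^-)+n_{F'}\bigr)-D_F(s^-)\\
&\leq n+1-2\mu .
\end{align*}
By Lemma \ref{chern}, any path from $F$ to $F'$ in $Y$ gives the required orbit sphere.
\end{proof}

\chapter{Symplectic circle actions}\label{symp}

In \cite{McDuff}, McDuff observed that, after a small change of the symplectic form, a symplectic circle action has a moment map with values in the circle. In this chapter we unroll that map $R$ times. The result is a Hamiltonian manifold whose fixed set grows with $R$ while its boundary stays the same. Running Morse theory upwards and downwards then gives two modules which agree up to a bounded error. Comparing them verifies the hypotheses of Proposition \ref{main}, from which we obtain the Hamiltonian criterion. We end the chapter with a finer statement about degrees modulo $2N$.

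\begin{notation}
In this chapter the action preserves a symplectic form $\omega$, and $Y$ is an isotropy component. We write $X$ for the vector field generating the action. Let $\alpha\in H^2_\T(Y)$ be the restriction of the equivariant first Chern class of $M$. At a point of a fixed component $F$ it restricts to $c(F)u$.
\end{notation}

\section{Construction of the modules $\A^\pm_R$}

\begin{remark}[The manifold $S_R$]\label{slab}
Let $R$ be a positive integer. If the action on $Y$ is Hamiltonian, let $S_R$ be the disjoint union of $R$ copies of $Y$, let $H$ be a moment map, and let $\partial_-=\partial_+=\emptyset$.

Otherwise, choose an invariant symplectic form $\omega'$ on $Y$ with rational cohomology class, close to $\omega$. The period of $\iota_X\omega'$ on a loop is, up to sign, the integral of $\omega'$ over the torus swept out by the loop. So the class of $\iota_X\omega'$ is rational, and it is nonzero if $\omega'$ is close enough to $\omega$. After scaling $\omega'$, there is an invariant map $\phi:Y\to\R/\Z$ with $d\phi=\pm\iota_X\omega'$, and we may assume that $0$ is a regular value. Set
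\[
S_R:=\{(y,h)\in Y\times[0,R]\,:\,\phi(y)=h \bmod 1\},\qquad H(y,h):=h .
\]
The two parts $\partial_-=H^{-1}(0)$ and $\partial_+=H^{-1}(R)$ of the boundary are copies of $\phi^{-1}(0)$.

In both cases $H$ is a moment map. It is therefore a Morse--Bott function, whose critical set consists of $R$ copies of each fixed component $F\subset Y$. We choose its sign so that the index of $H$ at $F$ is $2d^-_Y(F)$, and that of $-H$ is $2d^+_Y(F)$. These indices are unaffected by a small change of the symplectic form. The numbers $\beta_j:=\dim H^j_\T(\partial_\pm)$ are finite and independent of $R$.
\end{remark}

\begin{definition}
Set $\A^\pm_R:=H^*_\T(S_R,\partial_\pm)$. If $Z$ is a union of fixed components of $Y$, let $\rho_Z$ denote restriction to the union of the copies of $Z$ in $S_R$.
\end{definition}

\begin{remark}
Proposition \ref{morse} applies to $\A^-_R$ with the function $H$, and to $\A^+_R$ with the function $-H$. In particular, the Poincar\'e series of $\A_R^\pm$ is $R\,P_Y^\pm(t)/(1-t^2)$. The class $\alpha$ acts on both modules by pullback to $S_R$.
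\end{remark}

\begin{lemma}\label{compare}
For all $Z$, $j$ and $R$, the images of $\A_R^+$ and $\A_R^-$ under $\rho_Z$ have dimensions in degree $j$ which differ by at most $\beta_j$.
\end{lemma}

\begin{proof}
By the exact sequences of the pairs $(S_R,\partial_\pm)$, both images have codimension at most $\beta_j$ in $\rho_Z(H^j_\T(S_R))$.
\end{proof}

The next two statements are known. The first also follows from the equivariant Novikov theory in \cite[Chapter 7]{Farber}, and the second is in \cite{McDuff}.

\begin{proposition}\label{symmetric}
Every isotropy component is symmetric.
\end{proposition}

\begin{proof}
For $Z=Y^\T$, the map $\rho_Z$ is injective on $\A_R^\pm$. So Lemma \ref{compare} says that each coefficient of $R\,(P_Y^+-P_Y^-)/(1-t^2)$ is bounded independently of $R$.
\end{proof}

\begin{lemma}\label{minimum}
If some fixed point of $M$ has no negative weights, then the action is Hamiltonian.
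\end{lemma}

\begin{proof}
Suppose that it is not, and take $Y=M$. Then $H^0_\T(S_R,\partial_-)$ has dimension at least $R$, so $S_R$ has at least $R$ components. For $R>2\beta_0$, one of them has no boundary. This component is a finite cover of $M$ on which the pullback of $\iota_X\omega'$ is exact. Hence $\iota_X\omega'$ is exact, contrary to the choice of $\omega'$.
\end{proof}

\section{Gaps in the degrees}

We now write $P_Y$ for $P_Y^+=P_Y^-$. Proposition \ref{symmetric} says that the two modules have generators in the same degrees, but not which fixed components these belong to. When there is a gap in the degrees, the eigenvalues of $\alpha$ supply part of this information.

\begin{notation}
For integers $g$ and $k$, set
\[
m^\pm_Y(g,k):=\sum_{\substack{F\subset Y\\ c(F)=k}}\ \ \sum_{2d_Y^\pm(F)+i<g}b_i(F).
\]
\end{notation}

\begin{proposition}\label{gap}
Suppose that $P_Y$ has no terms of degree $g$ or $g+1$. Then $m^+_Y(g,k)=m^-_Y(g,k)$ for all $k$.
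\end{proposition}

\begin{proof}
Fix a sign, and write $\A=\A_R^\pm$. Take the basis of Proposition \ref{morse}, and let $\B\subset\A$ be the $\Q[u]$-span of the basis elements of degree less than $g$. There are no basis elements of degree $g$ or $g+1$, so $\B^j=\A^j$ for $j\leq g+1$. Since $\alpha$ has degree two, it follows that $\alpha\B\subset\B$.

Set $V=\A^g\oplus\A^{g+1}=\B^g\oplus\B^{g+1}$. Each basis element of $\B$ is carried into $V$ by exactly one power of $u$, and the resulting elements form a $\Q$-basis of $V$. Multiplication by $u$ is an isomorphism from $V$ to $\B^{g+2}\oplus\B^{g+3}$, so $u^{-1}\alpha$ is an endomorphism of $V$. By the third part of Proposition \ref{morse}, it is triangular, with diagonal entry $c(F)$ on the elements belonging to a copy of $F$. Its generalised eigenspace $V_k$ for the eigenvalue $k$ therefore has dimension $R\,m^\pm_Y(g,k)$.

On $H^*(F)[u,u^{-1}]$, multiplication by $u^{-1}\alpha-c(F)$ is nilpotent. So an element of $V_k$ restricts to zero on every copy of $F$ with $c(F)\neq k$. Let $Z$ be the union of the components $F\subset Y$ with $c(F)=k$. Then $\rho_Z$ vanishes on $V_{k'}$ for $k'\neq k$, and it is injective on $V_k$ by the first part of Proposition \ref{morse}. Thus
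\[
\dim\rho_Z(V)=R\,m_Y^\pm(g,k).
\]
Lemma \ref{compare} now gives $R\,|m^+_Y(g,k)-m^-_Y(g,k)|\leq\beta_g+\beta_{g+1}$ for every $R$, which proves the proposition.
\end{proof}

\begin{corollary}\label{notsep}
No isotropy component is separated.
\end{corollary}

\begin{proof}
Suppose that $Y$ is separated. Let $k$ be the least value of $c$ on $Y$, and set
\[
g:=1+\max\{2d_Y^+(F')+2n_{F'}\,:\,F'\subset Y,\ c(F')=k\}.
\]
The components with $c=k$ contribute to $P_Y^+$ in degrees less than $g$, and the others contribute in degrees at least $g+3$. So Proposition \ref{gap} applies, and shows that $m_Y^-(g,k)>0$, while $m_Y^-(g,k')=0$ for $k'>k$.

By the first of these facts, there is a component $F'\subset Y$ with $c(F')=k$ and $2d^-_Y(F')<g$. Choose $F\subset Y$ with $c(F)>k$. By \eqref{dim} and separation,
\[
d^-_Y(F)\leq\tfrac12\dim Y-d_Y^+(F)\leq\tfrac12\dim Y-d_Y^+(F')-n_{F'}-2=d^-_Y(F')-2 .
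\]
Hence $m^-_Y(g,c(F))>0$, which contradicts the second fact.
\end{proof}

\section{The Hamiltonian criterion}

\begin{theorem}\label{sympsphere}
A symplectic circle action which is not special has an orbit sphere $\Sigma$ with $0<|\langle c_1,[\Sigma]\rangle|\leq n+1-2\mu$. In particular, $N\leq n+1-2\mu$.
\end{theorem}

\begin{proof}
The hypotheses of Proposition \ref{main} hold by Proposition \ref{symmetric} and Corollary \ref{notsep}.
\end{proof}

\begin{corollary}\label{criterion}
Suppose that $n\leq N\leq\infty$. A nontrivial symplectic circle action on $M$ is Hamiltonian if and only if it is not special.
\end{corollary}

\begin{proof}
At the minimum of a moment map the weights are nonnegative, and they are not all zero if the action is nontrivial. So such an action is not special. Conversely, if the action is not special, then $n\leq N\leq n+1-2\mu$. Therefore $\mu=0$, and Lemma \ref{minimum} applies.
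\end{proof}

\begin{example}\label{sharp}
We show that $n$ cannot be replaced by $n-1$ when $n\geq3$. McDuff \cite{McDuff} constructed a closed symplectic six-manifold $W$ with a semifree, non-Hamiltonian circle action. Its fixed components are two-tori with weights $(1,-1,0)$, and its orbit space is a bundle over the circle with fibre $T^4$. Every isotropy group acts trivially on $\det TW$, so this line bundle is pulled back from the orbit space, which is aspherical. Hence $c_1$ vanishes on $\pi_2(W)$. The same holds for $W\times T^{2n-6}$, with the trivial action on the second factor.

Let $\pi:M\to W\times T^{2n-6}$ be a small equivariant symplectic blow-up at a fixed point, with exceptional divisor $E\cong\CP^{n-1}$. The class $c_1(M)$ is the pullback of $c_1$ minus $n-1$ times the class dual to $E$. So every sphere has Chern number divisible by $n-1$, and a line in $E$ has Chern number exactly $n-1$. Thus $N=n-1$.

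The action on $M$ is not Hamiltonian, because a loop on which $\iota_X\omega$ has nonzero period may be chosen to miss the ball which is blown up. At the point of $E$ given by the line of weight $1$, the weights are $1$, $-2$, and $n-2$ copies of $-1$. Their sum is $1-n$, so the action is not special.
\end{example}

\section{Degrees modulo $2N$}

In Example \ref{line}, the polynomial $Q_s$ does not change modulo $t^4-1$. The corresponding fact in general lets us follow $Q_s$ for all time, instead of stopping at the first change.

\begin{theorem}\label{residues}
Suppose that the action is not special, so that $N$ is finite. For every integer $g$, the polynomial $P_M$ has a term whose degree is congruent to $g$ or to $g+1$ modulo $2N$.
\end{theorem}

\begin{proof}
Let $s=r/m$ in lowest terms, and let $Y$ be an isotropy component of order $m$. By Lemma \ref{chern}, the numbers $s\,c(F)$ for $F\subset Y$ differ by multiples of $N$. By Lemma \ref{jump}, there are therefore integers $e$ and $k_F$, with $e$ independent of $F\subset Y$, such that
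\begin{equation}\label{local}
2D_F(s^\mp)=e+2Nk_F+2d^\pm_Y(F).
\end{equation}
Since every $Y$ is symmetric, it follows that $Q_s\equiv P_M$ modulo $t^{2N}-1$ for all irrational $s$.

Suppose that the theorem fails for some $g$. All coefficients are nonnegative, so no $Q_s$ has a term of degree congruent to $g$ or $g+1$. Set $\kappa(j)=\lfloor(j-g)/2N\rfloor$, and define
\[
K(s):=\sum_F\sum_i c(F)\,b_i(F)\,\kappa\bigl(2D_F(s)+i\bigr).
\]
We claim that $K(s^-)=K(s^+)$ for every rational $s$. By \eqref{local}, the contribution of $Y$ to $K(s^\mp)$ is
\[
\sum_{F\subset Y}\sum_i c(F)\,b_i(F)\,k_F+\sum_{F\subset Y}\sum_i c(F)\,b_i(F)\,\kappa\bigl(e+2d^\pm_Y(F)+i\bigr).
\]
The first sum does not depend on the sign. For $0\leq j\leq\dim Y$, the number $\kappa(e+j)$ is a constant minus the number of $g'$ with $j<g'\leq\dim Y$ and $g'\equiv g-e$ modulo $2N$. So, apart from a term which does not depend on the sign, the second sum is
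\[
-\sum_{g'}\sum_k k\,m^\pm_Y(g',k).
\]
By \eqref{local} and our assumption, $P_Y$ has no terms of degree $g'$ or $g'+1$ for any such $g'$. Proposition \ref{gap} now proves the claim.

Thus $K$ is constant on the irrational numbers. On the other hand, \eqref{drift} gives
\[
K(s)=-\frac sN\sum_F c(F)^2P_F(1)+O(1)\qquad\text{as }s\to\infty .
\]
Hence every $c(F)$ is zero, which is a contradiction.
\end{proof}

\begin{corollary}\label{betti}
If a symplectic circle action is not special, then $\dim H^*(M^\T)\geq N$. If the fixed points are isolated, then the numbers $d^-(p)$ meet every residue class modulo $N$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{residues} with $g=0,2,\dots,2N-2$.
\end{proof}

\chapter{Almost complex circle actions}

An almost complex action has no moment map of any kind, so the modules of Chapter \ref{symp} are not available. When the fixed points are isolated, Corollary \ref{matching} serves as a substitute. It gives less than Proposition \ref{gap}, and for this reason Proposition \ref{main} asks only about critical isotropy components. Throughout this chapter, $M^\T$ is finite.

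\section{Critical isotropy components}

\begin{proposition}\label{acsep}
A critical isotropy component is not separated.
\end{proposition}

\begin{proof}
Suppose that $Y$ is critical and separated, of order $m$. Let $Z\subset Y^\T$ be a nonempty level set of $c$. We claim that, for each $j\geq1$, the weights $jm$ and $-jm$ occur equally often at the points of $Z$.

First let $j\geq2$. Each point of $Z$ lies in an isotropy component $Y'\subset Y$ of order $jm$. Since $Y$ is critical, $c$ is constant on $Y'$, and so all fixed points of $Y'$ lie in $Z$. The claim follows by applying the second part of Corollary \ref{matching} to each such $Y'$.

For $j=1$, apply the same statement to $Y$. Its bijection joins points whose values of $d^+_Y$ differ by one. Since $Y$ is separated, two such points have the same value of $c$. The bijection therefore restricts to $Z$, which proves the claim.

Summing over $j$ gives $\sum_{p\in Z}d_Y^+(p)=\sum_{p\in Z}d_Y^-(p)$. By \eqref{dim}, the average of $d^+_Y$ over $Z$ is $\frac14\dim Y$, for every level set $Z$. But $c$ has at least two level sets in $Y$, and separation makes their averages differ by at least two.
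\end{proof}

\section{The index}

\begin{theorem}\label{acsphere}
An almost complex circle action with isolated fixed points which is not special has an orbit sphere $\Sigma$ with $0<|\langle c_1,[\Sigma]\rangle|\leq n+1-2\mu$.
\end{theorem}

\begin{proof}
The hypotheses of Proposition \ref{main} hold by Corollary \ref{matching} and Proposition \ref{acsep}.
\end{proof}

\begin{corollary}\label{index}
Under the same hypotheses, the index and the minimal Chern number of $M$ are at most $n+1$. If the Todd genus of $M$ is zero, they are at most $n-1$.
\end{corollary}

\begin{proof}
Both numbers divide $\langle c_1,[\Sigma]\rangle$. By the fixed point formula, the value of the function in Theorem \ref{rigid} at $y=0$ is the Todd genus, which is therefore the number of fixed points with no negative weights. If it is zero, then $\mu\geq1$.
\end{proof}

\end{document}
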